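\documentclass[twocolumn,twoside]{IEEEtran}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\N}{\mathbb{N}}
\newcommand{\deq}{\triangleq}
\newcommand{\typ}{\mathrm{Typ}}

\begin{document}
\title{A Short Proof of the List-Reconstruction Trade-Off for
Uniform-Tandem-Duplication Noise}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Yehezkeally and Schwartz determined asymptotically how many distinct
reads are needed to list-decode a typical code-word after $t$ tandem
duplications of a fixed length, in terms of the list size and the
minimum distance. We give a short, self-contained proof of their
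theorem, including its leading constant. The original proof solves an
extremal problem in terms of constant-weight codes, and then applies
the Johnson and Graham--Sloane bounds. Ours replaces all of this by
one injection and one greedy choice.
\end{abstract}

\section{Introduction}

\IEEEPARstart{D}{ata} stored in the DNA of a living organism is copied
as the organism reproduces, and the copies mutate. One such mutation
is tandem duplication, in which a substring is repeated next to
itself. Codes for this noise were studied by Jain \emph{et
al.}~\cite{JFSB17}. Since a reader has access to many different noisy
copies, the medium fits Levenshtein's \emph{reconstruction}
model~\cite{Lev01}, as observed in~\cite{YS20}.

If the decoder may return a list of fewer than $m$ candidates, the
number of reads it needs is one more than the largest number of
outputs shared by $m$ code-words. Following Yaakobi and
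Bruck~\cite{YB19}, the latter number is called the \emph{uncertainty}.
Yehezkeally and Schwartz~\cite{YS21} found its asymptotic value for
duplications of one fixed length and codes made of typical strings.
The purpose of this paper is to prove their theorem more simply.

Section~\ref{sec:contrib} compares the two proofs.
Sections~\ref{sec:prelim} and~\ref{sec:typ} describe the channel and
the typical set, and Section~\ref{sec:ecc} proves the theorem. The
Appendix, on which the proof does not depend, evaluates the term
$\epsilon$ that appears in its statement.

\section{Related works and main contribution}\label{sec:contrib}

Unique reconstruction ($m=2$) was studied for uniform tandem
duplications in~\cite{YS20}, and for sticky insertions combined with
deletions in~\cite{PCCV25}. List reconstruction has been studied for
substitutions~\cite{YB19,JLL22,VWW26} and for bursts of
substitutions~\cite{YSXGS25}. For uniform tandem duplications, the
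main result of~\cite{YS21} is Theorem~27 there (we use the numbering
of the arXiv version). For length $n$, alphabet size $q$, minimum
distance $d$ and $t$ errors, it states that the uncertainty is
asymptotic to
\[
\tfrac{1}{e!}\Bigl(\tfrac{q-1}{q}n\Bigr)^{e},\qquad
e=t-\lceil\log_n m\rceil-d+\epsilon,
\]
with $\epsilon\in\{0,1\}$. We know of no proof other than the original
one.

That proof first expresses the uncertainty through the least number
$\sigma$ of duplications after which $m$ code-words can coincide. It
then finds $\sigma$ in four steps.
\begin{enumerate}
\item A duality lemma relates $\sigma$ to the largest size of a code
lying below a vector of given norm (Lem.~23, argued as in Lem.~11 and
Cor.~12).
\item A compression argument shows that an optimal such vector may be
taken binary (Lem.~24).
\item The optimum is identified with the size of an optimal binary
constant-weight code (Lem.~26).
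\item That size is estimated using the Johnson bound~\cite{Joh62}, the
Graham--Sloane bound~\cite{GS80}, which comes from an algebraic
construction over finite fields, and Bertrand's postulate.
\end{enumerate}

Our proof uses none of these steps. The point is that each additional
duplication multiplies the number of code-words that can coincide by
$\Theta(n)$. Estimates that lose a constant factor therefore already
confine $\sigma$ to two consecutive integers, and there is no need to
know what an optimal configuration looks like. We obtain such
estimates directly on the channel, in Lemmas~\ref{lem:upper}
and~\ref{lem:lower}, by the classical arguments of
Singleton~\cite{Sin64} and Gilbert~\cite{Gil52}. The uncoded case
$d=1$, which has its own proof in \cite[Th.~17]{YS21}, is included.

The remaining ingredients are known, and we prove them for
completeness. The coordinates of Lemma~\ref{lem:coord} are
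from~\cite{JFSB17,YS20}. Corollary~\ref{cor:count} is from~\cite{YS20}
for two strings and from \cite[Lem.~8]{YS21} in general. The use of
$\sigma$ and of binary vectors, and the count of zeros in
Lemma~\ref{lem:typ}, are also taken from~\cite{YS21}. We do not
discuss the decoding algorithms of that paper.

\section{Preliminaries}\label{sec:prelim}

As in~\cite{YS21}, fix a duplication length $k\ge2$ and an alphabet
$\Sigma$ that is a unital ring with $q\ge2$ elements. All strings
subjected to noise have length at least $k$. We write
$\N=\{0,1,2,\dots\}$ and $[\nu]=\{1,\dots,\nu\}$, and $a_n\sim b_n$
means $a_n=(1+o(1))b_n$. Integer vectors are compared coordinatewise,
and $\vee$ is their coordinatewise maximum.

A \emph{duplication} replaces a string $abc$, where $|b|=k$, by
$abbc$. Let $D^t(x)$ be the set of strings obtainable from $x$ by
exactly $t$ duplications.

\begin{definition}
For nonempty $C\subseteq\Sigma^n$ let
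\[
S_t(C)\deq\bigcap_{x\in C}D^t(x).
\]
The \emph{height} $h(C)$ is the least $s$ with $S_s(C)\ne\emptyset$,
or $\infty$ if there is none. The \emph{distance} between
$x,y\in\Sigma^n$ is $d(x,y)\deq h(\{x,y\})$.
\end{definition}

Let $\bar\phi(x)$ be the string of differences $x(j+k)-x(j)$, for
$1\le j\le|x|-k$. Write it as
\[
\bar\phi(x)=0^{c_1}a_1 0^{c_2}\cdots a_w 0^{c_{w+1}},\qquad
a_1,\dots,a_w\ne0,
\]
and define $w(x)\deq w$ and
\[
\psi(x)\deq\bigl(\lfloor c_j/k\rfloor\bigr)_{j=1}^{w+1},\qquad
r(x)\deq\|\psi(x)\|_1.
\]
Two strings belong to the same \emph{class} if they have the same
first $k$ symbols, the same sequence $a_1,\dots,a_w$, and the same
residues $c_j\bmod k$. Both $w(x)$ and $|x|-kr(x)$ are constant on a
class.

\begin{lemma}\label{lem:coord}
The map $\psi$ is a bijection from the class of $x$ onto
$\N^{w(x)+1}$. The set $D^t(x)$ consists of those $y$ in this class
with $\psi(y)\ge\psi(x)$ and $r(y)=r(x)+t$.
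\end{lemma}
\begin{IEEEproof}
The first $k$ symbols of a string and its differences may be chosen
freely, and they determine the string. This gives the bijection. The
duplication $abc\mapsto abbc$ keeps the first $k$ symbols and inserts
$0^k$ after position $|a|$ of $\bar\phi$, and every position is
possible. Hence a duplication preserves the class and adds $1$ to an
arbitrary coordinate of $\psi$.
\end{IEEEproof}

In particular, a set of finite height lies in a single class.

\begin{corollary}\label{cor:count}
Let $C\subseteq\Sigma^n$ be a nonempty subset of a class, and let
$w,r$ be the common values of $w(x),r(x)$ on $C$. Then
\[
h(C)=\Bigl\|\bigvee_{x\in C}\psi(x)\Bigr\|_1-r,
\]
and $|S_t(C)|=\binom{w+t-h(C)}{t-h(C)}$ for all $t\ge h(C)$.
\end{corollary}
\begin{IEEEproof}
Put $v=\bigvee_{x\in C}\psi(x)$. By Lemma~\ref{lem:coord}, the
elements of $S_t(C)$ correspond to the vectors $v+u$ with
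$u\in\N^{w+1}$ and $\|u\|_1=t-(\|v\|_1-r)$. There are $\binom{w+j}{j}$
vectors of norm $j$ in $\N^{w+1}$ if $j\ge0$, and none if $j<0$.
\end{IEEEproof}

\section{Typical set}\label{sec:typ}

Put $\alpha\deq\frac{q-1}{q}$ and $\beta\deq\frac{q-1}{q(q^k-1)}$, so
that $0<\beta<\alpha<1$. The \emph{typical set} $\typ^n$
of~\cite{YS21} consists of the $x\in\Sigma^n$ for which $w=w(x)$ and
$r=r(x)$ satisfy
\begin{equation}\label{eq:typ}
\begin{aligned}
|w-\alpha(n-k)|&<n^{3/4},\\
|r-\beta(n-k)|&<2n^{3/4}.
\end{aligned}
\end{equation}
Let $W\sim\alpha n$ and $R\sim\beta n$ be the largest integers $w$ and
$r$ that satisfy~\eqref{eq:typ}. Almost all strings are typical
\cite[Lem.~4]{YS21}, but we shall need only one.

\begin{lemma}\label{lem:typ}
For large $n$ there is $x^*\in\Sigma^n$ with $w(x^*)=W$ and
$r(x^*)=R$.
\end{lemma}
\begin{IEEEproof}
Let $p=n-k-W-kR$. Then
\[
\frac pn\to\frac1q\Bigl(1-\frac{k}{1+q+\dots+q^{k-1}}\Bigr)
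\in(0,\alpha),
\]
so $0\le p\le W$ for large $n$. Take any $x^*$ with
$\bar\phi(x^*)=0^{kR}(10)^p1^{W-p}$.
\end{IEEEproof}

\section{Uncertainty with underlying ECC}\label{sec:ecc}

Fix $d\ge1$. By a \emph{code} we mean a nonempty subset of $\typ^n$
whose distinct elements are at distance at least $d$.

\begin{definition}
The \emph{uncertainty} and the \emph{least height} are
\[
N^{\typ}_t(m,n,d)\deq\max_{C}|S_t(C)|,\qquad
\sigma(m)\deq\min_{C}h(C),
\]
where $C$ ranges over the codes of size $m$. If there are none, the
values are $0$ and $\infty$, respectively.
\end{definition}

Removing code-words cannot increase the height, so $\sigma$ is
non-decreasing. The next two lemmas show that the largest code of
height at most $s$ has size $\Theta(n^{s-d+1})$.

\begin{lemma}\label{lem:upper}
If a code $C$ with $|C|\ge2$ has finite height $s$, then
$|C|\le n^{s-d+1}$.
\end{lemma}
\begin{IEEEproof}
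Take $z\in S_s(C)$, and note that $s\ge d$. For each $x\in C$ choose a
sequence of $s$ duplications leading from $x$ to $z$, and stop it
after $d-1$ steps. The strings so obtained are distinct, because $C$
has minimum distance at least $d$. Each of them arises from $z$ by
undoing $s-d+1$ duplications. By Lemma~\ref{lem:coord}, undoing a
duplication lowers one of $w(z)+1\le n$ coordinates, so there are at
most $n^{s-d+1}$ such strings.
\end{IEEEproof}

\begin{lemma}\label{lem:lower}
For fixed $s\ge d$ and large $n$, there is a code of height at most
$s$ and size $\Omega(n^{s-d+1})$.
\end{lemma}
\begin{IEEEproof}
For large $n$ we have $R+s\le W\le n$. For each $s$-subset $I$ of
$[R+s]$, let $x_I$ be the string in the class of $x^*$ for which
$\psi(x_I)$ is the indicator vector of $[R+s]\setminus I$. Since
$r(x_I)=R$, it has length $n$ and is typical. By
Corollary~\ref{cor:count}, any set of these strings has height at most
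$s$, and $d(x_I,x_J)=|I\setminus J|$.

Choose sets $I$ one at a time, each time discarding all $J$ with
$|I\setminus J|<d$, until no set remains. Every such $J$ arises from
$I$ by removing $d-1$ elements and then adding $d-1$ elements
(possibly some of the same ones). Hence each choice discards at most
$(sn)^{d-1}$ sets, and the chosen $x_I$ form a code of size at least
$\binom{R+s}{s}/(sn)^{d-1}=\Omega(n^{s-d+1})$.
\end{IEEEproof}

We can now prove \cite[Th.~27]{YS21}. As usual $1/e!=0$ for negative
integers $e$, so a negative exponent below means that the uncertainty
is zero.

\begin{theorem}\label{thm:main}
Let $1\le d\le t$ be fixed, and let $m_n\ge2$ be integers with
$m_n=O(n^{t-d+1})$. Then
\begin{gather*}
N^{\typ}_t(m_n,n,d)\sim
\frac{1}{e_n!}\Bigl(\frac{q-1}{q}\,n\Bigr)^{e_n},\\
e_n=t-\lceil\log_n m_n\rceil-d+\epsilon(m_n,n,d),
\end{gather*}
where $\epsilon(m,n,d)\in\{0,1\}$ is non-increasing in $m$ for each
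value of $\lceil\log_n m\rceil$.
\end{theorem}
\begin{IEEEproof}
Set $\epsilon(m,n,d)=1$ if $\sigma(m)<\lceil\log_n m\rceil+d$, and
$\epsilon(m,n,d)=0$ otherwise. The stated monotonicity follows from
that of $\sigma$.

Let $n$ be large and $\ell=\lceil\log_n m_n\rceil$, so that
$1\le\ell\le t-d+2$. Lemma~\ref{lem:upper} gives
$\sigma(m_n)\ge\ell+d-1$. Lemma~\ref{lem:lower}, applied to each of
the finitely many possible values of $s=\ell+d$, gives a code of
height at most $\ell+d$ and size $\Omega(n^{\ell+1})$. This size
exceeds $n^\ell\ge m_n$, so $\sigma(m_n)\le\ell+d$. Therefore
\[
\sigma(m_n)=\ell+d-\epsilon(m_n,n,d)=t-e_n.
\]

If $e_n<0$, every code of size $m_n$ has height greater than $t$, and
the uncertainty is $0$. Otherwise Corollary~\ref{cor:count} gives
\[
\binom{w+e_n}{e_n}\le N^{\typ}_t(m_n,n,d)\le\binom{W+e_n}{e_n},
\]
where $w$ belongs to a code attaining $\sigma(m_n)$.
By~\eqref{eq:typ}, and since $0\le e_n\le t$, both bounds are
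asymptotic to $(\alpha n)^{e_n}/e_n!$.
\end{IEEEproof}

Taking logarithms gives the trade-off of \cite[Cor.~28]{YS21}.

\begin{corollary}
In the setting of Theorem~\ref{thm:main}, along those $n$ for which
the uncertainty is nonzero,
\begin{multline*}
\log_n N^{\typ}_t(m_n,n,d)+\lceil\log_n m_n\rceil+d\\
=t+\epsilon(m_n,n,d)+o(1).
\end{multline*}
\end{corollary}

Our statement spells out two points that are implicit in~\cite{YS21}.
First, the list size $m-1$ is positive. For $m=1$ we have $\sigma=0$,
and the same count gives the exponent $t$, which fits the formula only
when $d=1$. Second, \cite{YS21} calls $\epsilon$ non-increasing in $m$
without saying that $\lceil\log_n m\rceil$ is held fixed. Nothing is
lost by adding this. The Appendix shows that our $\epsilon$ is the
function constructed there, and that for $t>d$ no function that is
monotone over all $m$ satisfies the formula. For $t=d$ the exponent is
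negative for all $m>n$ whatever $\epsilon$ is, so setting $\epsilon=0$
in that range makes it monotone throughout.

\appendix[The value of $\epsilon$]

The proof in~\cite{YS21} also describes $\epsilon$ through
constant-weight codes. We recover this description without compression,
using the standard unary representation of integer vectors. Let
$A(\nu,2d,s)$ be the largest size of a family of $s$-subsets of
$[\nu]$ in which distinct members $I,J$ satisfy $|I\setminus J|\ge d$.

\begin{proposition}\label{prop:exact}
For fixed $s\ge d$ and large $n$, we have $\sigma(m)\le s$ if and only
if $m\le A(R+s,2d,s)$.
\end{proposition}
\begin{IEEEproof}
If $m\le A(R+s,2d,s)$, the strings $x_I$ in the proof of
Lemma~\ref{lem:lower} contain a code of size $m$, whose height is at
most $s$.

Conversely, let $C$ be a code of size $m$ and height at most $s$, and
take $z\in S_s(C)$. For $y$ in the class of $z$ put
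\[
G(y)=\{(j,i): 1\le i\le\psi(y)_j\}.
\]
The sets $I_x=G(z)\setminus G(x)$, for $x\in C$, are $s$-subsets of
$G(z)$, and $|G(z)|\le R+s$. By Corollary~\ref{cor:count},
\[
|I_x\setminus I_y|=|G(x)\cup G(y)|-|G(x)|=d(x,y)
\]
for $x,y\in C$. Hence $m\le A(R+s,2d,s)$.
\end{IEEEproof}

Thus, in Theorem~\ref{thm:main} and for large $n$,
\[
\epsilon(m_n,n,d)=1\iff m_n\le A(R+s,2d,s),
\]
where $s=\lceil\log_n m_n\rceil+d-1$. The criterion in~\cite{YS21} is
that $m_n\le A(r+s,2d,s)$ for some $r$ satisfying~\eqref{eq:typ}. This
is the same condition, since $A(\nu,2d,s)$ is non-decreasing in $\nu$.
The proof also shows that $\sigma(m_n)$ is attained in the class of
$x^*$, so the uncertainty is exactly $\binom{W+e_n}{e_n}$ when
$e_n\ge0$.

\begin{example}
Let $t>d$ and let $n$ be large. A family counted by $A(R+d,2d,d)$
consists of disjoint sets, so it has at most $R+d<n$ members. Hence
$\sigma(n)>d$ by Proposition~\ref{prop:exact}, while
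$\sigma(n+1)\le d+1$ by Lemma~\ref{lem:lower}. The uncertainty is
therefore $\Theta(n^{t-d-1})$ both for $m_n=n$ and for $m_n=n+1$.
Since $\lceil\log_n m_n\rceil$ is $1$ in the first case and $2$ in the
second, the formula of Theorem~\ref{thm:main} forces
$\epsilon(n,n,d)=0$ and $\epsilon(n+1,n,d)=1$.
\end{example}

\end{document}
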